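\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bfk{\mathbf{k}}
\def\bfK{\mathbf{K}}
\def\F{\mathbf{F}}
\def\Fbar{\overline{\mathbf{F}}_p}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\bbP{\mathbb{P}}
\def\PGL{\mathsf{PGL}}
\def\Bir{\mathsf{Bir}}
\def\Id{\mathsf{Id}}
\def\Ind{\mathrm{Ind}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}

\title[Linear twists]{Linear twists of Cremona transformations over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
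\maketitle

Let $\bfk$ be a field and let $f$ be a birational transformation of $\bbP^m_\bfk$, with $m\geq 2$. We call {\bf twists} of $f$ the maps $A\circ f$ with $A\in \PGL_{m+1}(\bfk)$. Cantat, D\'eserti and Xie proved that, if $\bfk$ is uncountable or has characteristic zero, some twist $g$ is algebraically stable: $\deg(g^n)=\deg(g)^n$ for all $n\geq 1$ (see \cite[Theorems 1.5 and 1.9]{CDX}). Over these fields, this gives a negative answer to a question that Dolgachev asked for $m=2$: {\sl can all twists of a non-linear map be regularizable?}

We study both problems over an arbitrary field. The answers depend on the type of $\bfk$:
\begin{itemize}
\item {\bf type I}: $\bfk$ is not algebraic over a finite field;
\item {\bf type II}: $\bfk=\Fbar$ for some prime $p$;
\item {\bf type III}: $\bfk$ is a proper subfield, finite or infinite, of some $\Fbar$.
\end{itemize}

\medskip

{\bf 1.--} Part A extends the stability theorem to all fields of type I, all dominant rational maps, and the degrees in all codimensions at once (Theorem~\ref{thm:A} and Corollary~\ref{cor:A}).

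\medskip

{\bf 2.--} Part B shows that the stability theorem is false over every field of type III, in every dimension, even if the twist may vary periodically during the iteration (Theorem~\ref{thm:B1}). Over $\Fbar$, a periodic sequence of twists always gives stability (Theorem~\ref{thm:B2}).

\medskip

{\bf 3.--} Part C settles Dolgachev's question in the plane over every field: {\sl the answer is positive if and only if $\bfk$ has type III}. The same equivalence holds in every dimension for pseudo-regularization (Theorems~\ref{thm:C1} and~\ref{thm:C2}).

\medskip

Two points are not decided here: whether a constant twist suffices for stability over $\Fbar$, and whether pseudo-regularization can be replaced by regularization when $m\geq 3$ and $\bfk$ has type III.

\medskip

{\bf Conventions.--} We fix an algebraic closure $\bfK$ of $\bfk$ and write $\bbP=\bbP^m_\bfK$. Points and subvarieties are taken over $\bfK$, and hypersurfaces are irreducible unless otherwise stated. Composition is often written as a product. The indeterminacy locus of a dominant map $f$ is $\Ind(f)$, and $f$ {\bf contracts} the hypersurface $W$ if $f(W\setminus \Ind(f))$ has dimension $\leq m-2$. There are finitely many such hypersurfaces. If $f$ is birational of degree $\geq 2$ there is at least one; in $\bbP\setminus\Ind(f)$ their union is the zero set of the Jacobian determinant, and $f$ is a local isomorphism at the other points.

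\bigskip

\begin{center}
{\bf -- Part A. --}
\end{center}

\subsection*{Introduction}
Let $f$ be a dominant rational self-map of $\bbP$, and let $\Gamma_f\subset \bbP\times\bbP$ be the closure of its graph. For $0\leq j\leq m$, the degree of $f$ in codimension $j$ is
\[
\deg_j(f)=\Gamma_f\cdot (M\times L),
\]
where $M$ is a linear subspace of dimension $j$ and $L$ a linear subspace of codimension $j$. Thus $\deg_1=\deg$. The dynamical degrees are $\lambda_j(f)=\lim_n\deg_j(f^n)^{1/n}$.

\medskip

\noindent{\bf Theorem.} \emph{Let $\bfk$ be a field of type I and let $f$ be a dominant rational self-map of $\bbP^m_\bfk$. For a Zariski dense set of $A\in\PGL_{m+1}(\bfk)$, one has $\deg_j((A\circ f)^n)=\deg_j(f)^n$ for all $j$ and all $n\geq 1$.}

\medskip

Besides \cite{CDX}, the closest result is due to Vigny \cite[Theorems 1 and 2.1]{Vigny}. Over $\C$, he obtains these equalities for very general $A$ and, for each $j$, on a euclidean open set. He uses a diagonal matrix to trap the dynamics near linear subspaces, an idea that he attributes to Dinh. We use the same idea with two complete flags. Currents are replaced by an intersection number on a product of graphs (compare \cite{Roeder}), so the proof works in every characteristic.

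\section{Degrees in every codimension}\label{sec:A}

In this section $\bfk$ carries a non-trivial absolute value, which we extend to $\bfK$. It need not be complete.

\begin{thm}\label{thm:A}
Let $\cF$ be a finite set of dominant rational self-maps of $\bbP^m_\bfk$. There is a non-empty subset $\cU\subset\PGL_{m+1}(\bfk)$, open for the absolute value, such that
\[
\deg_j(A_nf_n\cdots A_1f_1)=\deg_j(f_n)\cdots\deg_j(f_1)
\]
for all $j$ and $n$, all $f_1,\ldots,f_n\in\cF$, and all $A_1,\ldots,A_n\in\cU$.
\end{thm}

\subsection{Two opposite flags}\label{par:flags}
For $x\in\bfK^{m+1}$, set $\|x\|=\max_a|x_a|$. For $0\leq j\leq m$ and $\eps\geq 0$, define subsets of $\bbP$ by
\begin{align*}
M_j^\eps&=\{[x]\;;\;|x_a|\leq\eps\|x\|\text{ for all }a>j\},\\
L_j^\eps&=\{[y]\;;\;|y_b|\leq\eps\|y\|\text{ for all }b<j\}.
\end{align*}
Then $M_j:=M_j^0$ is linear of dimension $j$, and $L_j:=L_j^0$ is linear of codimension~$j$.

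\begin{lem}\label{lem:separation}
If a Zariski closed set $Z\subset\bbP\times\bbP$ is disjoint from $M_i\times L_j$, it is disjoint from $M_i^\eps\times L_j^\eps$ for all small $\eps>0$.
\end{lem}

\begin{proof}
Use the Segre coordinates $z_{ab}=x_ay_b$, and let $I$ be the set of pairs $(a,b)$ with $a>i$ or $b<j$. The coordinates $z_\beta$, $\beta\in I$, cut out $M_i\times L_j$. By the Nullstellensatz, there are an integer $e\geq 1$ and forms $R_{\alpha\beta}$ of degree $e-1$ such that $z_\alpha^e=\sum_{\beta\in I}R_{\alpha\beta}(z)z_\beta$ on $Z$, for every index $\alpha$. Hence $\|z\|\leq c\max_{\beta\in I}|z_\beta|$ on $Z$, for some $c>0$. On $M_i^\eps\times L_j^\eps$ this maximum is at most $\eps\|z\|$, so any $\eps<1/c$ works.
\end{proof}

For each $f\in\cF$, choose a non-empty, possibly reducible hypersurface $H_f$ containing $\Ind(f)$, and set $E_f=\Gamma_f\cap(H_f\times\bbP)$. Then $\dim E_f\leq m-1$, and $\Gamma_f\setminus E_f\simeq\bbP\setminus H_f$ is smooth and affine.

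The dimension of $M_i\times L_j$ is $m+i-j$. In a homogeneous space, two closed subsets whose dimensions add up to less than the ambient dimension become disjoint after a general translation (see \cite{Kleiman}). So, for a general pair $(B_1,B_2)$ of automorphisms of $\bbP$, the set $B_1M_i\times B_2L_j$ misses every $\Gamma_f$ when $i<j$, and misses every $E_f$ when $i=j$. Since $\bfk$ is infinite, we can take $B_1$ and $B_2$ over $\bfk$. The identity
\[
A\,(B_2^{-1}fB_1)=B_1^{-1}\big((B_1AB_2^{-1})f\big)B_1
\]
allows us to replace each $f$ by $B_2^{-1}fB_1$, and therefore to assume $B_1=B_2=\Id$. Lemma~\ref{lem:separation} now gives an $\eps\in(0,1)$ with the following property, for every $f\in\cF$:
\begin{equation}\label{eq:drop}
\begin{gathered}
\text{if }(x,y)\in\Gamma_f\cap(M_i^\eps\times L_j^\eps),\text{ then }i\geq j;\\
\text{if moreover }x\in H_f,\text{ then }i>j.
\end{gathered}
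\end{equation}

\subsection{Admissible automorphisms}
Say that $A$ is {\bf admissible} if, for every $y\in\bbP$, there is an index $l$ such that $y\in L_l^\eps$ and $Ay\in M_l^\eps$.

\begin{lem}\label{lem:admissible}
There is a non-empty open subset $\cU\subset\PGL_{m+1}(\bfk)$ all of whose elements are admissible.
\end{lem}

\begin{proof}
Set $\delta=\eps/4$, pick $t\in\bfk$ with $0<|t|\leq\delta$, and let $D$ be the diagonal matrix with entries $1,t^2,\ldots,t^{2m}$. Given $y\neq 0$, choose $l$ so that $|t^ly_l|$ is maximal. For $b<l<a$ we get
\[
|y_b|\leq|t|^{l-b}|y_l|\leq\delta\|y\|,\qquad
|t^{2a}y_a|\leq|t|^{a-l}|t^{2l}y_l|\leq\delta\|Dy\|.
\]
So $y\in L_l^\delta$ and $Dy\in M_l^\delta$. If all entries of $B-\Id$ have absolute value $<\delta/(m+1)$, then $\|Bx-x\|\leq\delta\|x\|$ for all $x$. Since $2\delta/(1-\delta)<\eps$, such a matrix maps $M_l^\delta$ into $M_l^\eps$. The products $BD$ form the required open set.
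\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Take $\cU$ from Lemma~\ref{lem:admissible}. Composition with $A_n$ does not change the degrees, so we consider $g=f_nA_{n-1}f_{n-1}\cdots A_1f_1$. A {\bf chain} is a sequence of points $(x_\nu,y_\nu)\in\Gamma_{f_\nu}$, $1\leq\nu\leq n$, such that $x_{\nu+1}=A_\nu y_\nu$ for $\nu<n$. Fix $j$. In the product of $2n$ copies of $\bbP$, the subvarieties
\[
G=\Gamma_{f_1}\times\cdots\times\Gamma_{f_n},\qquad
N=M_j\times\Gamma_{A_1}\times\cdots\times\Gamma_{A_{n-1}}\times L_j
\]
have dimension $nm$. Their intersection is the set of chains with $x_1\in M_j$ and $y_n\in L_j$.

The class of $\Gamma_{A_\nu}$ is $\sum_l[L_l\times M_l]$. So the class of $N$ is the sum of the classes of the products $\prod_{\nu=1}^n(M_{l_{\nu-1}}\times L_{l_\nu})$, over all sequences $(l_\nu)$ with $l_0=l_n=j$. Such a product misses $G$ unless the sequence is non-increasing, that is, constant. Thus
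\begin{equation}\label{eq:GN}
G\cdot N=\deg_j(f_1)\cdots\deg_j(f_n).
\end{equation}

Consider a chain in $G\cap N$. For $0<\nu<n$, choose $l_\nu$ with $y_\nu\in L^\eps_{l_\nu}$ and $x_{\nu+1}\in M^\eps_{l_\nu}$, and set $l_0=l_n=j$. By \eqref{eq:drop}, this sequence is non-increasing, hence constant, and then
\begin{equation}\label{eq:avoid}
x_\nu\notin H_{f_\nu}\quad\text{for all }\nu.
\end{equation}
The projective scheme $G\cap N$ therefore lies in the affine variety $\prod_\nu(\Gamma_{f_\nu}\setminus E_{f_\nu})$, so it is finite. Both $G$ and $N$ are smooth at its points, hence $G\cdot N$ is its length (see \cite[Proposition 8.2]{Fulton}).

The first coordinate $x_1$ identifies the scheme of all chains satisfying \eqref{eq:avoid} with an open subset $\Omega\subset\bbP$ on which $g$ is regular; $\Omega$ is dense because the $f_\nu$ are dominant. This identifies $G\cap N$ with the scheme $Z=M_j\cap(g|_\Omega)^{-1}(L_j)$.

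The pairs of endpoints $(x_1,y_n)$ of chains form a closed set that contains the graph of $g|_\Omega$, hence contains $\Gamma_g$. By \eqref{eq:avoid}, every point of $\Gamma_g\cap(M_j\times L_j)$ lies above $\Omega$. So this intersection is also isomorphic to $Z$, and $\Gamma_g$ is smooth along it. It follows that $\deg_j(g)$ is the length of $Z$, and \eqref{eq:GN} concludes the proof. \qed

\begin{cor}\label{cor:A}
Let $\bfk$ be any field of type I, and let $f$ be a dominant rational self-map of $\bbP^m_\bfk$. The set of $A\in\PGL_{m+1}(\bfk)$ such that $\deg_j((Af)^n)=\deg_j(f)^n$ for all $j$ and $n$ is Zariski dense.
\end{cor}

\begin{proof}
The field $\bfk$ contains $\Q$ or $\F_p(t)$. A non-trivial non-archimedean absolute value of this subfield extends to $\bfk$. Apply Theorem~\ref{thm:A}, and note that a non-empty open set of matrices is Zariski dense, since it contains a product of infinite subsets of $\bfk$.
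\end{proof}

\bigskip

\begin{center}
{\bf -- Part B. --}
\end{center}

\subsection*{Introduction}
Over fields of type II or III, orbits of points are finite, and this can force them into the indeterminacy locus. For instance, Xie gave a stable plane map over $\Q$ whose dynamical degree drops modulo every prime (see \cite[\S 4.3]{Xie:Duke}). The next statement says exactly when linear maps can be used to prevent this.

\medskip

\noindent{\bf Theorem.} \emph{For a field $\bfk$ and an integer $m\geq 2$, the following properties are equivalent.}
\begin{enumerate}
\item \emph{For every $f\in\Bir(\bbP^m_\bfk)$, there are $n\geq 1$ and $A_1,\ldots,A_n\in\PGL_{m+1}(\bfk)$ such that $\lambda_1(A_nf\cdots A_1f)=\deg(f)^n$.}
\item \emph{The field $\bfk$ is not a proper subfield of any $\Fbar$.}
\end{enumerate}

\medskip

Type I is covered by Corollary~\ref{cor:A}, with $n=1$. For type III we use a map whose contracted hypersurfaces have very few rational points, a device that appears in Cantat's work on birational permutations \cite{Cantat}. For type II we choose the twists at random.

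\section{Algebraic extensions of finite fields}

\subsection{Proper subfields of $\Fbar$}

\begin{thm}\label{thm:B1}
Let $\bfk$ be a field of type III and let $m\geq 2$. There is a birational transformation $u$ of $\bbP^m$, defined over $\F_p$, such that
\[
\lambda_1(A_nu\cdots A_1u)<\deg(u)^n
\]
for all $n\geq 1$ and all $A_1,\ldots,A_n\in\PGL_{m+1}(\bfk)$. In particular, no twist of $u$ over $\bfk$ is algebraically stable.
\end{thm}

\begin{proof}
Pick an element of $\bfK\setminus\bfk$, and let $S(x_0,x_1)$ be the homogenization of its minimal polynomial over $\F_p$. Since $\bfk/\F_p$ is normal, $S$ has no zero in $\bbP^1(\bfk)$. Set $d=\deg(S)+1$ and $e=(0,0,1,0,\ldots,0)$. The formula
\[
U(x)=S(x_0,x_1)\,x+x_0^d\,e
\]
defines a birational map $u$ of degree $d$; its inverse is obtained by changing $e$ into $-e$. The polynomial map $U$ vanishes on $\Lambda=\{x_0=x_1=0\}$. If $F\subset\bfk$ is a finite field, $u$ permutes the $F$-points of $\bbP\setminus\Lambda$.

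Choose $F$ so that all $A_\nu$ are given by matrices over $F$, and extend the sequence $(A_\nu)$ periodically. Set $a_1=A_1[e]$, and $a_{\nu+1}=A_{\nu+1}u(a_\nu)$ as long as $a_\nu\notin\Lambda$. Suppose that this process never stops. Then the pairs $(\nu\bmod n,a_\nu)$ form a forward orbit of an injective, partially defined map of a finite set, so they come back to the initial pair. This gives $u(a_\nu)=[e]$ for some $\nu$, which is impossible because $[e]\in\Lambda$.

Thus $a_r\in\Lambda$ for some $r$. On $\{S=0\}$ the vector $U(x)$ is a multiple of $e$, so $UA_rU\cdots A_1U$ vanishes identically on $\{S=0\}$, and its components have a common factor. With $g=A_nu\cdots A_1u$ and $Nn>r$, we get $\lambda_1(g)^N\leq\deg(g^N)<d^{Nn}$.
\end{proof}

\subsection{The field $\Fbar$}

\begin{thm}\label{thm:B2}
Let $f$ be a dominant rational self-map of $\bbP^m$ over $\Fbar$, of degree $d$. There are $n\geq 1$ and $A_1,\ldots,A_n\in\PGL_{m+1}(\Fbar)$ such that
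\[
\deg\big((A_nf\cdots A_1f)^r\big)=d^{nr}\quad\text{for all }r\geq 1.
\]
\end{thm}

Let $W_1,\ldots,W_s$ be the hypersurfaces contracted by $f$. Consider finite fields $\F_q$ over which $f$ and all $W_i$ are defined, and set $N=\lfloor q^{3/2}\rfloor$.

\begin{lem}\label{lem:random}
If $q$ is large enough, then for every set $\Sigma\subset\bbP^m(\F_q)$ with $N$ elements there is an $A\in\PGL_{m+1}(\F_q)$ such that $A\Sigma$ misses $\Ind(f)$ and meets every $W_i$.
\end{lem}

\begin{proof}
Let $\rho_i$ be the proportion of points of $\bbP^m(\F_q)$ that lie on $W_i$. The Lang--Weil estimates \cite{Lang-Weil} give $\rho_i\geq 1/(2q)$ for large $q$, and show that the proportion lying on $\Ind(f)$ is at most $c/q^2$, with $c$ independent of $q$.

Choose $A$ uniformly at random. The probability that $A\Sigma$ meets $\Ind(f)$ is at most $cN/q^2$. The variable $X_i=|A\Sigma\cap W_i|$ has mean $N\rho_i$. The group acts $2$-transitively, so two given distinct points are both sent into $W_i$ with probability at most $\rho_i^2$. Hence the variance of $X_i$ is at most $N\rho_i$, and by Chebyshev's inequality $X_i=0$ with probability at most $1/(N\rho_i)\leq 2q/N$. The total probability of failure is at most $cN/q^2+2sq/N$, which tends to $0$.
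\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B2}]
Fix a large $q$. For each $\Sigma$, choose $A_\Sigma$ as in Lemma~\ref{lem:random}, and choose a subset $\Phi(\Sigma)\subset\bbP^m(\F_q)$ with $N$ elements that contains $f(A_\Sigma\Sigma)$. Being a self-map of a finite set, $\Phi$ has a periodic orbit $(\Sigma_\nu)_{\nu\in\Z/n\Z}$. Set $h_\nu=fA_{\Sigma_\nu}$. Then $h_\nu$ is regular on $\Sigma_\nu$ and maps it into $\Sigma_{\nu+1}$, and every hypersurface contracted by $h_\nu$ meets $\Sigma_\nu$.

Let $\hat h_\nu$ be a homogeneous lift of $h_\nu$ of degree $d$. We prove by induction on $r\geq 0$ that, for all $\nu$, the zero set $Z_{\nu,r}\subset\bbP$ of $\hat h_{\nu+r}\cdots\hat h_\nu$ has codimension $\geq 2$. This is clear for $r=0$. If $Z_{\nu,r}$ contained a hypersurface $W$, then $h_\nu$ would map $W\setminus\Ind(h_\nu)$ into $Z_{\nu+1,r-1}$. So $h_\nu$ would contract $W$, and $W$ would meet $\Sigma_\nu$. But $Z_{\nu,r}$ is disjoint from $\Sigma_\nu$, a contradiction.

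Hence $(h_n\cdots h_1)^r$ has degree $d^{nr}$ for all $r$. Conjugating by $A_{\Sigma_1}$ puts this product in the required form.
\end{proof}

\noindent{\bf Question.--} Can one always take $n=1$ in Theorem~\ref{thm:B2}?

\bigskip

\begin{center}
{\bf -- Part C. --}
\end{center}

\subsection*{Introduction}
As in \cite[\S 1.1]{CDX}, a birational transformation is {\bf regularizable} if, over $\bfK$, it is birationally conjugate to an automorphism of a smooth projective variety. It is {\bf pseudo-regularizable} if it is conjugate to a pseudo-automorphism, that is, an isomorphism in codimension one, of a smooth variety which need not be complete. Kuznetsova recently showed that, over an uncountable field, very general twists of a non-linear map are not pseudo-regularizable (see \cite[Theorem 3.1]{Kuznetsova}). Theorems~\ref{thm:C1} and~\ref{thm:C2} give the following classification.

\medskip

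\noindent{\bf Theorem.} \emph{For a field $\bfk$ and an integer $m\geq 2$, the following properties are equivalent.}
\begin{enumerate}
\item \emph{There is an $f\in\Bir(\bbP^2_\bfk)$ of degree $\geq 2$ such that $A\circ f$ is regularizable for every $A\in\PGL_3(\bfk)$.}
\item \emph{There is an $f\in\Bir(\bbP^m_\bfk)$ of degree $\geq 2$ such that $A\circ f$ is pseudo-regularizable for every $A\in\PGL_{m+1}(\bfk)$.}
\item \emph{The field $\bfk$ is a proper subfield of $\Fbar$ for some prime $p$.}
\end{enumerate}

\medskip

Both directions use the action of $\Bir(\bbP)$ on divisorial valuations, following Cantat and Cornulier \cite{Cantat-Cornulier} and Lonjou and Urech \cite{Lonjou-Urech}. Our example is the commutator of two maps, each of which fixes the relevant base points of the other; the involutions used by Blanc in \cite{Blanc} interact in a similar way. Blowing up all rational points to a fixed depth is a technique of Genevois, Lonjou and Urech \cite{GLU}.

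\section{Twists that cannot be regularized}

\subsection{Divisorial valuations}\label{par:valuations}
We consider divisorial valuations of the function field of $\bbP$ up to a positive factor. A birational map $g$ acts on them by $(gv)(\varphi)=v(\varphi\circ g)$. We identify a hypersurface with its valuation, and denote by $\cD$ the set of hypersurfaces of $\bbP$. Thus $g$ contracts $W\in\cD$ if and only if $gW\notin\cD$. The set of prime divisors of a smooth birational model $Y$ of $\bbP$ differs from $\cD$ by finitely many elements, and $g$ induces a pseudo-automorphism of $Y$ if and only if it permutes this set.

The next criterion is known (see \cite[Remark 1.8]{CDX} and \cite[\S 2.2]{Kuznetsova}).

\begin{lem}\label{lem:criterion}
Let $W$ be a hypersurface contracted by $g\in\Bir(\bbP)$. Assume that the forward orbit of some point $a\in W$ avoids $\Ind(g)$, and that $g^{-n}W\in\cD$ for all $n\geq 0$. Then $g$ is not pseudo-regularizable.
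\end{lem}

\begin{proof}
By the chain rule near $a$, the Jacobian determinant of $g^n$ vanishes along $W$ for all $n\geq 1$, so $g^nW\notin\cD$. The orbit of $W$ is therefore infinite, with one half in $\cD$ and the other half outside $\cD$. A $g$-invariant set contains this orbit or is disjoint from it, so it differs from $\cD$ by infinitely many elements.
\end{proof}

\begin{thm}\label{thm:C1}
Let $\bfk$ be a field of type I or II. Every $f\in\Bir(\bbP^m_\bfk)$ of degree $\geq 2$ has a twist over $\bfk$ which is not pseudo-regularizable, and in particular not regularizable.
\end{thm}

For the proof, fix a hypersurface $W$ contracted by $f$ and a general point $a\in W$, and set $b=f(a)$. We shall choose $A$ so that Lemma~\ref{lem:criterion} applies to $g=Af$.

\subsection{Fields of type I}
Endow $\bfk$ with a non-trivial absolute value. Apply \S\ref{par:flags} to $\cF=\{f\}$, with $H_f$ containing $\Ind(f)$ and all contracted hypersurfaces. Since $B_1$ and $B_2$ are general, we may assume $a\notin M_{m-1}$ and $b\notin L_1$. Decreasing $\eps$, we get $a\notin M^\eps_{m-1}$ and $b\notin L^\eps_1$. Let $A\in\PGL_{m+1}(\bfk)$ be admissible.

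Both projections of $\Gamma_f$ are onto, so $(x_0,y_0)=(a,b)$ extends to a sequence $(x_\nu,y_\nu)_{\nu\in\Z}$ in $\Gamma_f$ with $x_{\nu+1}=Ay_\nu$. Choose $l_\nu$ with $y_\nu\in L^\eps_{l_\nu}$ and $x_{\nu+1}\in M^\eps_{l_\nu}$. The conditions on $a$ and $b$ force $l_{-1}=m$ and $l_0=0$. By \eqref{eq:drop}, $l_\nu=m$ for $\nu<0$, $l_\nu=0$ for $\nu\geq 0$, and $x_\nu\notin H_f$ for $\nu\neq 0$. So the forward orbit of $a$ avoids $\Ind(g)$. Moreover $g^n$ is a local isomorphism from $x_{-n}$ to $a$, which gives $g^{-n}W\in\cD$. Lemma~\ref{lem:criterion} applies.

\subsection{Algebraically closed fields}
Now assume $\bfk=\bfK$. We shall take $A$ with $Ab=a$, so that $g$ is regular at $a$ and fixes it. It remains to ensure that $g^{-n}W\in\cD$ for all $n\geq 0$. Let $z$ be a local equation of $W$ at $a$. Since $a$ is general, $W$ is smooth at $a$, and the Jacobian determinant of $f$ is a unit times $z^c$, with $c\geq 1$.

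\subsubsection{The image of $W$ has positive dimension}
In local coordinates centered at $a$ and $b$, let $f_0$ be the non-zero homogeneous part of $f$ of lowest degree. Let $U$ be the dense open set of tangent directions $\xi$ at $a$ such that $f_0(\xi)\neq 0$ and $\xi$ is not tangent to $W$. If a formal arc at $a$ has direction $\xi\in U$, its image by $f$ has direction $\theta(\xi)=[f_0(\xi)]$.

The map $\theta$ is not injective on $U$. Otherwise it would be dominant, and the birational map induced by $f$ from the blow-up of $a$ to the blow-up of $b$ would be a local isomorphism between the generic points of the two exceptional divisors. But a local volume form at $b$ vanishes to order $m-1$ along the second divisor, while its pull-back vanishes to order $m-1+c$ along the first.

So there are $\xi\neq\xi'$ in $U$ with the same image $\eta$. Choose an arc $\gamma$ in $W$, based at $a$, such that $f\circ\gamma$ is not constant, and let $\eta'$ be the direction of $f\circ\gamma$. By $2$-transitivity of $\PGL_m(\bfk)$, there is an $A$ that maps $b$ to $a$, $\eta$ to $\xi$, and $\eta'$ into $\{\xi,\xi'\}$. Then $g^n\circ\gamma$ has direction $\xi$ or $\xi'$ for all $n\geq 1$. In particular,
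\begin{equation}\label{eq:noreturn}
z\circ g^n\text{ does not vanish identically on }W\quad(n\geq 1).
\end{equation}
Fix $n$. Since $z\circ g^n$ vanishes at $a$, it vanishes on some hypersurface $D$ through $a$. Let $l\leq n$ be the least non-negative integer such that $z\circ g^l$ vanishes on $D$. The Jacobian determinant of $g^l$ is a unit times $\prod_{i<l}(z\circ g^i)^c$, so $g^l$ does not contract $D$, and $g^lD=W$. By \eqref{eq:noreturn}, $l=n$. Thus $g^{-n}W=D\in\cD$.

\subsubsection{The image of $W$ is the point $b$}
Since $a$ is general, in coordinates centered at $b$ we can write $f=z^eh$, where $e\geq 1$ and $h$ is a regular vector-valued function with $h(a)\neq 0$. On the irreducible variety $\{A\,;\,Ab=a\}$, impose the following conditions, where $V$ runs over the hypersurfaces contracted by $f^{-1}$, and $x_V$ is a fixed point of $V\setminus\{b\}$:
\begin{itemize}
\item[(i)] the image by $A$ of the direction $h(a)$ is not tangent to $W$;
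\item[(ii)] $AV$ contains no irreducible component of $\Ind(f)$;
\item[(iii)] $Ax_V\notin W\cup\Ind(f)$ and $g(Ax_V)\notin W$.
\end{itemize}
Each condition is open. Each can be satisfied: this is clear for (i), and for (ii) it holds because $a\notin\Ind(f)$ and $A^{-1}$ can send any point $\neq a$ to any point $\neq b$. For (iii), take general points $x$ and $x'$, and let $A$ map the non-collinear triple $(b,x_V,f(x))$ to $(a,x,x')$. So some $A$ satisfies all the conditions.

Set $W_n=g^{-n}W$. Suppose that $W_0,\ldots,W_n$ are in $\cD$ and $W_{n+1}$ is not. Then $W_n=AV$ for one of the hypersurfaces $V$, and (iii) gives $n\geq 2$. The intersection $AV\cap W$ is non-empty, of pure dimension $m-2$, so by (ii) it contains a point outside $\Ind(f)$. The image of this point by $g$ is $a$; hence $a\in W_{n-1}$. By (i), $z\circ g$ is a unit times $z^e$ near $a$, so $z\circ g^{n-1}$ is a unit times a power of $z$. This function vanishes on $W_{n-1}$, and therefore $W_{n-1}=W$. This is absurd, because $g$ contracts $W$ and maps $W_{n-1}$ to the hypersurface $W_{n-2}$.

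Thus $g^{-n}W\in\cD$ for all $n$, and Theorem~\ref{thm:C1} is proved. \qed

\section{Maps whose twists can all be regularized}

\begin{thm}\label{thm:C2}
Let $\bfk$ be a field of type III and let $m\geq 2$. There is a birational transformation $f$ of $\bbP^m$, of degree $\geq 2$ and defined over $\F_p$, with the following property. For every finite subfield $F\subset\bfk$, the group generated by $f$ and $\PGL_{m+1}(F)$ acts by pseudo-automorphisms on a smooth quasi-projective model of $\bbP$. If $m=2$, it acts by automorphisms on a smooth projective model.
\end{thm}

Every element of $\PGL_{m+1}(\bfk)$ is defined over such a field $F$, so this statement covers all twists of $f$.

\subsection{A family of quadrics}
Denote the homogeneous coordinates by $[x:y:z]$, with $z=(z_1,\ldots,z_{m-1})$. Set $o_+=[1:0:0]$ and $o_-=[0:1:0]$.

By the Artin--Schreier theorem, $\bfK/\bfk$ is infinite. It is also separable, so some $\alpha_0\in\bfK$ has degree $\geq m$ over $\bfk$. Let $n$ be a large multiple of $[\F_p(\alpha_0):\F_p]$. Every generator $\alpha$ of the field $\F_{p^n}$ over $\F_p$ then has degree $\geq m$ over $\bfk$. Set
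\[
Q_\alpha(z)=\sum_{i=1}^{m-1}\alpha^iz_i^2,\qquad S_\alpha=\{xy=Q_\alpha(z)\}.
\]
The quadric $S_\alpha$ is irreducible. It is smooth at $o_+$ and $o_-$, with tangent hyperplanes $\Pi_+=\{y=0\}$ and $\Pi_-=\{x=0\}$. Since $1,\alpha,\ldots,\alpha^{m-1}$ are linearly independent over $\bfk$, {\sl the only points of $\bbP^m(\bfk)$ on $S_\alpha$ are $o_+$ and $o_-$}.

Taking the product over the $n$ conjugates $\alpha'$ of $\alpha$ over $\F_p$, write
\[
N_\alpha=\prod_{\alpha'}(xy-Q_{\alpha'}(z))=(xy)^n+\sum_{i=1}^nc_i(z)(xy)^{n-i},
\]
where $c_i\in\F_p[z]$ is a form of degree $2i$. The number of possible pairs $(c_1,c_2)$ is bounded independently of $n$, while the number of conjugacy classes of generators tends to infinity. So we can fix $n$ and two non-conjugate generators $\alpha$ and $\beta$ that give the same $c_1$ and $c_2$. Define
\[
R=N_\alpha/N_\beta,\qquad \mu[x:y:z]=[Rx:R^{-1}y:z].
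\]
Let $\cS$ be the set of the $2n$ distinct quadrics $S_{\alpha'}$ and $S_{\beta'}$. We have $R\circ\mu=R$, and $\mu$ is an automorphism, defined over $\F_p$, of the complement of these quadrics. Exchanging $\alpha$ and $\beta$ replaces $\mu$ by $\mu^{-1}$, and so does exchanging $x$ and $y$.

\subsection{A finite set of valuations}
Let $S$ be a germ of smooth hypersurface at a point $a$, and let $r\in[1,3]$ be rational. Choose local coordinates at $a$, the first of which is an equation of $S$. Let $v(a,S,r)$ be the monomial valuation with weights $(r,1,\ldots,1)$. It is divisorial, and it depends only on $r$ and on the ideal of $S$ modulo $\mathfrak{m}_a^3$.

Fix a finite field $F\subset\bfk$ and set $F'=F\cdot\F_{p^n}$. Define
\[
\cJ=\{v(a,S,r)\;;\;a\in\bbP^m(F),\ S\text{ defined over }F',\ r\in\{1,2,3\}\},
\]
and $\cM=\cD\cup\cJ$. The set $\cJ$ is finite, and $\PGL_{m+1}(F)$ preserves $\cM$.

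\begin{lem}\label{lem:transverse}
If $S$ is not tangent to $\Pi_\pm$ at $o_\pm$, then $\mu$ fixes $v(o_\pm,S,r)$ for every rational $r\in[1,3]$.
\end{lem}

\begin{proof}
By symmetry we work at $o_+$, in the chart $x=1$, where
\begin{equation}\label{eq:mu}
\mu(y,z)=(R^{-2}y,R^{-1}z).
\end{equation}
The valuation $v=v(o_+,S,r)$ satisfies $v(y)=1$ and $v(z_i)\geq 1$. Hence $v(c(z)/y^i)\geq i$ for every form $c$ of degree $2i$. So $v(N_\beta/y^n)=0$, and our choice of $\alpha$ and $\beta$ gives $v(R-1)\geq 3$. By \eqref{eq:mu}, $v(\varphi\circ\mu-\varphi)\geq 4$ for $\varphi=y$ and $\varphi=z_i$, and therefore for every polynomial $\varphi(y,z)$.

Choose polynomial local coordinates $u_1,\ldots,u_m$ in which $v$ is monomial. Their weights are at most $3$, so $u_i\circ\mu=u_i(1+\delta_i)$ with $v(\delta_i)>0$. It follows that $\mu v$ is centered at $o_+$. Write a non-zero element $\varphi$ of the local ring as a weighted homogeneous polynomial in the $u_i$, of weight $v(\varphi)$, plus an element of the ideal generated by the monomials of higher weight. Composition with $\mu$ changes the first term by terms of higher valuation, and the second term keeps a valuation $>v(\varphi)$. Thus $v(\varphi\circ\mu)=v(\varphi)$.
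\end{proof}

\begin{lem}\label{lem:shift}
We have $\mu(\cM)=(\cM\setminus\cB)\cup\cC$, where
\begin{align*}
\cB&=\{v(o_+,S_{\alpha'},3)\}_{\alpha'}\cup\{v(o_-,S_{\beta'},3)\}_{\beta'},\\
\cC&=\{v(o_-,S_{\alpha'},5/2)\}_{\alpha'}\cup\{v(o_+,S_{\beta'},5/2)\}_{\beta'}.
\end{align*}
Moreover $\mu(\cB)=\cS$.
\end{lem}

\begin{proof}
The complement of the quadrics contains $\bbP^m(F)\setminus\{o_+,o_-\}$. So $\mu$ permutes $\cD\setminus\cS$, and it permutes the elements of $\cJ$ that are not centered at $o_\pm$. By Lemma~\ref{lem:transverse}, it fixes the elements centered at $o_\pm$ with $S$ not tangent to $\Pi_\pm$. This includes $r=1$, since the valuation does not depend on $S$ in that case.

To treat the other elements centered at $o_+$, set $x=1$ and use the birational coordinates $(t,s,\zeta)$ given by
\[
y=t^2s,\qquad z=t\cdot(1,\zeta),\qquad\zeta=(\zeta_2,\ldots,\zeta_{m-1}).
\]
In these coordinates,
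\[
R=\frac{\prod_{\alpha'}(s-Q_{\alpha'}(1,\zeta))}{\prod_{\beta'}(s-Q_{\beta'}(1,\zeta))},\qquad
\mu(t,s,\zeta)=(t/R,s,\zeta).
\]
If $S$ is tangent to $\Pi_+$, then $v(o_+,S,2)$ is the order of vanishing along $t=0$, and $\mu$ fixes it. Modulo $\mathfrak{m}_{o_+}^3$, such a germ has equation $y=Q(z)$ for a unique quadratic form $Q$. Set $w=s-Q(1,\zeta)$, so that $y-Q(z)=t^2w$. For $i\geq 0$, let $v_i$ be the valuation that is trivial on $\bfK(\zeta)$ and monomial in $(t,w)$ with weights $(i,1)$. Then $v_0$ is the hypersurface $y=Q(z)$, and $v_i=i\cdot v(o_+,S,2+1/i)$ for $i\geq 1$.

If $Q$ is none of the $Q_{\alpha'}$ and $Q_{\beta'}$, then $R$ is a unit at the generic point of $\{t=w=0\}$, and $\mu$ fixes $v_1$. If $Q=Q_{\alpha'}$, then $\mu$ divides $t$ by a unit times $w$, so $\mu v_1=v_0$. If $Q=Q_{\beta'}$, then $\mu$ multiplies $t$ by a unit times $w$, so $\mu v_0=v_1$ and $\mu v_1=v_2$. At $o_-$ the same holds with $\alpha$ and $\beta$ exchanged. Altogether, $\mu$ acts by
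\begin{align*}
v(o_+,S_{\alpha'},3)&\mapsto S_{\alpha'}\mapsto v(o_-,S_{\alpha'},3)\mapsto v(o_-,S_{\alpha'},5/2),\\
v(o_-,S_{\beta'},3)&\mapsto S_{\beta'}\mapsto v(o_+,S_{\beta'},3)\mapsto v(o_+,S_{\beta'},5/2),
\end{align*}
and permutes the elements of $\cM$ that do not occur in these two lines.
\end{proof}

\subsection{The commutator}
Set
\[
T[x:y:z]=[x+z_1:y+z_1:z],\qquad\mu'=T\mu T^{-1},\qquad f=(\mu\mu')^{-1}\mu'\mu.
\]
The map $f$ is defined over $\F_p$ and does not depend on $F$.

\begin{lem}\label{lem:invariant}
The map $f$ preserves $\cM$.
\end{lem}

\begin{proof}
Since $T$ preserves $\cM$, Lemma~\ref{lem:shift} gives $\mu'(\cM)=(\cM\setminus T\cB)\cup T\cC$. Both $T$ and $T^{-1}$ fix $o_\pm$ and move the hyperplane $\Pi_\pm$. So the four sets $\cB$, $\cC$, $T\cB$, $T\cC$ are pairwise disjoint. By Lemma~\ref{lem:transverse}, $\mu$ fixes every element of $T\cB\cup T\cC$, and $\mu'$ fixes every element of $\cB\cup\cC$. Therefore
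\[
\mu\mu'(\cM)=\big(\cM\setminus(\cB\cup T\cB)\big)\cup\cC\cup T\cC=\mu'\mu(\cM).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:nonlinear}
The map $f$ is not linear.
\end{lem}

\begin{proof}
At the point $[1:1:0]$, which is fixed by $T$, the function $R-1$ vanishes to order at least $6$. So $\mu$, $\mu'$ and $f$ have the same $2$-jet as the identity there. If $f$ were linear it would be the identity, and $\mu'$ would commute with $\mu$. As $\mu'$ fixes each element of $\cB$, it would fix each element of $\mu(\cB)=\cS$. Then $\mu$ would preserve the quadric $T^{-1}S_\alpha$, whose equation in the chart $z_1=1$ is
\[
xy+x+y+1=Q_\alpha(z).
\]
On this quadric the functions $xy,z_2,\ldots,z_{m-1}$ are algebraically independent, so $R$ restricts to a non-constant function. Since $\mu$ preserves $xy$ and $z$, the restriction of $x+y$ is invariant under $\mu$ and $\mu^{-1}$. The relation $Rx+R^{-1}y=x+y$ gives $y=Rx$, and the relation for $\mu^{-1}$ gives $y=R^{-1}x$. Hence $R^2=1$ on the quadric, a contradiction.
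\end{proof}

\subsection{Proof of Theorem~\ref{thm:C2}}
By Lemmas~\ref{lem:invariant} and~\ref{lem:nonlinear}, $\deg(f)\geq 2$, and the group $G$ generated by $f$ and $\PGL_{m+1}(F)$ preserves $\cM$. Choose a normal projective model $X\to\bbP$ on which every element of the finite set $\cJ$ is a divisor. Remove from $X$ its singular locus and the exceptional divisors that are not in $\cJ$. The result is a smooth quasi-projective variety whose set of prime divisors is $\cM$. By \S\ref{par:valuations}, $G$ acts on it by pseudo-automorphisms.

If $m=2$, construct $X$ in three steps. Blow up the points of $\bbP^2(F)$. Then blow up all $F'$-points of the exceptional curves. Finally, blow up all $F'$-points of the new exceptional curves that do not lie on the strict transforms of the first ones. The curves created at step $r$ are exactly the valuations $v(a,S,r)\in\cJ$. So $X$ is a smooth projective surface whose set of prime divisors is $\cM$. No element of $G$ contracts a curve of $X$; hence $G$ acts on $X$ by automorphisms. \qed

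\begin{rem}
Take $m=2$, and take for $\bfk$ an infinite proper subfield of $\Fbar$. Over $\Fbar$, the set of $A$ for which $A\circ f$ is regularizable contains $\PGL_3(\bfk)$, so it is Zariski dense. By Theorem~\ref{thm:C1}, it is not all of $\PGL_3(\Fbar)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Blanc}
J.~Blanc.
\newblock Dynamical degrees of (pseudo)-automorphisms fixing cubic hypersurfaces.
\newblock {\em Indiana Univ. Math. J.}, 62:1143--1164, 2013.

\bibitem{Cantat}
S.~Cantat.
\newblock Birational permutations.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 347:1289--1294, 2009.

\bibitem{Cantat-Cornulier}
S.~Cantat and Y.~de Cornulier.
\newblock Commensurating actions of birational groups and groups of pseudo-automorphisms.
\newblock {\em J. \'Ec. polytech. Math.}, 6:767--809, 2019.

\bibitem{CDX}
S.~Cantat, J.~D\'eserti, and J.~Xie.
\newblock Three chapters on Cremona groups.
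\newblock arXiv:2007.13841, 2020.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, Berlin, second edition, 1998.

\bibitem{GLU}
A.~Genevois, A.~Lonjou, and C.~Urech.
\newblock Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes.
\newblock arXiv:2110.14605, 2021.

\bibitem{Kleiman}
S.~L. Kleiman.
\newblock The transversality of a general translate.
\newblock {\em Compositio Math.}, 28:287--297, 1974.

\bibitem{Kuznetsova}
A.~Kuznetsova.
\newblock Regularization and algebraic stability of birational automorphisms.
\newblock arXiv:2610.02536, 2026.

\bibitem{Lang-Weil}
S.~Lang and A.~Weil.
\newblock Number of points of varieties in finite fields.
\newblock {\em Amer. J. Math.}, 76:819--827, 1954.

\bibitem{Lonjou-Urech}
A.~Lonjou and C.~Urech.
\newblock Actions of Cremona groups on CAT(0) cube complexes.
\newblock {\em Duke Math. J.}, 170:3703--3743, 2021.

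\bibitem{Roeder}
R.~K.~W. Roeder.
\newblock The action on cohomology by compositions of rational maps.
\newblock {\em Math. Res. Lett.}, 22:605--632, 2015.

\bibitem{Vigny}
G.~Vigny.
\newblock Hyperbolic measure of maximal entropy for generic rational maps of $\mathbb{P}^k$.
\newblock arXiv:1112.0501, 2011.

\bibitem{Xie:Duke}
J.~Xie.
\newblock Periodic points of birational transformations on projective surfaces.
\newblock {\em Duke Math. J.}, 164:903--932, 2015.

\end{thebibliography}

\end{document}
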